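\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setenumerate{itemsep=3pt,topsep=3pt}
\setenumerate[1]{label=\upshape(\roman*)}

\newcommand\C{\mathbb{C}}
\newcommand\CDach{\widehat{\C}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\post}{\operatorname{post}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Extending Thurston maps using invariant cones]
{Extending Rational Expanding Thurston Maps Using Invariant Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

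\begin{document}

\begin{abstract}
Let $f$ be a postcritically finite rational map whose Julia set is the
Riemann sphere. Meyer and M\"unch showed that $f$ extends to a
neighborhood of the sphere in $\R^3$ in such a way that all iterates are
quasi-regular with one distortion bound. We give a short proof. The
extension is $(z,t)\mapsto(f(z),f^\#(z)t)$, where $t$ is the logarithm of
the radius, except in finitely many cones, where it is given by a
homogeneous winding map. The cones are forward invariant. This reduces the
distortion bound to one application of Bieberbach's inequality, and all
configurations of critical orbits are treated at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of a theorem of Meyer and M\"unch
\cite{MM25} on extending rational maps from the Riemann sphere $\CDach$ to
a part of three-space.

A quasi-conformal homeomorphism of $\R^n$ always extends
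quasi-conformally to $\R^{n+1}$. This is due to Ahlfors \cite{Ahl64} for
$n=2$, and to Tukia and V\"ais\"al\"a \cite{TV82} in general. For a map
that is not injective one looks for a \emph{quasi-regular} extension. In
dynamics one wants it to be \emph{uniformly quasi-regular}, so that a
single distortion bound serves for all iterates. Iwaniec and Martin
\cite{IM96} constructed the first non-injective maps of this kind in higher
dimensions. Mayer \cite{May97} obtained others as extensions of Latt\`es
maps. Martin \cite{Mar04} extended certain rational maps with Cantor Julia
set to hyperbolic three-space, and found obstructions for many other
rational maps.

We are concerned with \emph{rational expanding Thurston maps}. These are
the rational maps $f\colon\CDach\to\CDach$ of degree at least $2$ such
that
\begin{itemize}
\item every critical point of $f$ has a finite orbit, and
\item the Julia set of $f$ is $\CDach$.
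\end{itemize}
See \cite[Proposition~2.3]{BM17} for equivalent forms of the second
condition. We regard $\CDach$ as the unit sphere of $\R^3$. Given
$F\colon\Omega\to\R^3$ with $\Omega\subset\R^3$, we write
$\Omega_n=F^{-(n-1)}(\Omega)$ for the domain of definition of $F^n$.

\begin{theorem}\label{thm:main}
For every rational expanding Thurston map $f$ there are a shell
$\Omega=\{x\in\R^3:e^{-\eps}<|x|<e^{\eps}\}$ with $\eps>0$, a map
$F\colon\Omega\to\R^3$ with $F|_{\CDach}=f$, and a constant $K\ge1$ with
the following properties.
\begin{enumerate}
\item\label{main:qr} For each $n\in\N$, the set $\Omega_n$ is an open
neighborhood of $\CDach$, and $F^n$ is $K$-quasi-regular on $\Omega_n$.
\item\label{main:escape} $\bigcap_n\Omega_n=\CDach$.
\item\label{main:sym} $F$ commutes with the reflection in $\CDach$.
\end{enumerate}
\end{theorem}

Part \ref{main:qr} is \cite[Theorem~1.1]{MM25}. The other two parts are
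additional features of the extension constructed there, and we recover
them as well.

Meyer and M\"unch approximate $f$ by a sequence of non-holomorphic maps.
The derivatives of their compositions define a sequence of surfaces, which
accumulate at $\CDach$ and may cross each other. The extension is defined
on these surfaces and then interpolated between them. This is done first
for maps whose critical values are fixed, and is then adapted to three
further types of critical orbits.

We keep several ideas from \cite{MM25}: the distance to the sphere is
scaled by the spherical derivative, the winding map is used at critical
points, coordinates are pulled back from Koenigs coordinates, and the
distortion along an orbit is controlled by Koebe's estimates away from a
few exceptional steps. The new ingredient is a homogeneous local model
that preserves a cone. It is inserted once at each critical point and
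works at all scales. We therefore need no approximating maps or surfaces,
no interpolation, and no distinction between types of critical orbits. No
result of \cite{MM25} is used.

Two further ideas are borrowed. The lift $E_g$ of
Section~\ref{sec:lift} is modeled on the Poincar\'e extension of an affine
map, which Lyubich and Minsky \cite{LM97} use leafwise to extend rational
dynamics to three-dimensional laminations. Arranging that an orbit meets
the region of a modification only boundedly often is the principle behind
Shishikura's surgery \cite{Shi87} and the conformal trap of \cite{IM96}.

\subsection{Organization of the paper}
Sections~\ref{sec:notation} and~\ref{sec:background} contain notation and
the classical theorems that we quote. The map $F$ is defined in
Section~\ref{sec:extension}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:qr}.

\section{Notation}\label{sec:notation}

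The sphere $\CDach$ carries the spherical metric $2|dz|/(1+|z|^2)$, with
distance function $\sigma$ and open disks $B(z,r)$. The plane $\C$ carries
the Euclidean metric. If $g$ is a holomorphic map between open subsets of
these two spaces, then $g^\#(z)$ is the norm of its derivative with
respect to these metrics. Gradients are taken in the metric of the domain.

We identify $\CDach\times\R$ with $\R^3\setminus\{0\}$ by
$(z,t)\mapsto e^tz$, and call $t$ the \emph{height}. This identification
is conformal for the product metric, so distortion may be computed in that
metric. The unit sphere is $\{t=0\}$, and the reflection in it is
$(z,t)\mapsto(z,-t)$.

\section{Background}\label{sec:background}

\subsection{Thurston maps}
Fix a rational expanding Thurston map $f$. Let
$P=\crit(f)\cup\post(f)$ be the set of its critical points and all their
forward images. Then $P$ is finite, $f(P)\subset P$, and $P$ contains the
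critical values of every iterate of $f$. It has at least two points, by
the Riemann--Hurwitz formula. For $p\in P$ let $d_p$ be the local degree
of $f$ at $p$.

We use two standard facts, see \cite[\S14]{Mil06}. First, each cycle of a
postcritically finite rational map is repelling or superattracting. As our
map has no Fatou set, \emph{all its cycles are repelling}. In particular,
$d_p=1$ if $p$ is periodic. Second, since the Julia set is $\CDach$, every
non-empty open set $V\subset\CDach$ satisfies
\begin{equation}\label{eq:exact}
f^k(V)=\CDach\quad\text{for all large }k.
\end{equation}

\subsection{Quasi-regular maps}
A continuous map $F\in W^{1,3}_{\mathrm{loc}}$ from an open subset of
$\R^3$ to $\R^3$ is \emph{$K$-quasi-regular} if $\|DF\|^3\le K\det DF$
almost everywhere. At a point where $DF$ exists and is invertible, put
\[
H_F(x)=\|DF(x)\|\,\|DF(x)^{-1}\|.
\]
This quantity is submultiplicative under composition, and is unchanged on
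passing to a local inverse. Moreover, $\|DF\|^3\le H_F^2\,|\det DF|$. So a
locally Lipschitz map with $\det DF>0$ and $H_F\le H$ almost everywhere is
$H^2$-quasi-regular.

\subsection{The theorems of Bieberbach, Koebe and Koenigs}

\begin{theorem}[{\cite[Chapter~1]{Pom92}}]\label{thm:koebe}
Let $g\colon\{|u|<R\}\to\C$ be holomorphic and injective. Then
$|g''(0)|\le 4|g'(0)|/R$, and the image of $g$ contains the open Euclidean
disk of radius $R|g'(0)|/4$ about $g(0)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~8.2]{Mil06}}]\label{thm:koenigs}
Let $q$ be a fixed point of a holomorphic map $h$, with multiplier
$\lambda$, $|\lambda|>1$. Then there is a conformal coordinate $\phi$ near
$q$ with $\phi(q)=0$ and $\phi\circ h=\lambda\phi$ near $q$.
\end{theorem}

\section{The extension}\label{sec:extension}

\subsection{Lifting holomorphic maps}\label{sec:lift}
For a holomorphic map $g$ as in Section~\ref{sec:notation}, define
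\[
E_g(z,t)=\bigl(g(z),\,g^\#(z)\,t\bigr),\qquad t\in\R.
\]
The chain rule gives $E_{g\circ h}=E_g\circ E_h$. Where $g^\#(z)\neq0$,
the map $E_g$ is smooth, and in suitable positive orthonormal frames
\[
DE_g(z,t)=g^\#(z)\begin{pmatrix}I_2&0\\ v&1\end{pmatrix},
\qquad v=t\,\nabla\log g^\#(z).
\]
At such points the Jacobian is therefore positive, and
\begin{equation}\label{eq:shear}
H_{E_g}(z,t)\le\bigl(1+|t|\,|\nabla\log g^\#(z)|\bigr)^2.
\end{equation}
We will take $F=E_f$ except in cones over the critical points, where $E_f$
degenerates.

\subsection{Local coordinates}

\begin{lemma}\label{lem:coords}
For each $p\in P$ there are a constant $a_p\in\C\setminus\{0\}$ and a
conformal coordinate $\phi_p$ near $p$, with $\phi_p(p)=0$, such that
\begin{equation}\label{eq:coords}
\phi_{f(p)}\circ f=a_p\,\phi_p^{\,d_p}\quad\text{near }p.
\end{equation}
\end{lemma}

\begin{proof}
Mark one point $q$ in each cycle contained in $P$. Let $\ell$ be its period
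and $\lambda$ its multiplier. Let $\phi_q$ be a Koenigs coordinate for
$f^\ell$ at $q$, and put $a_q=\lambda$. For the unmarked points $p$ we use
induction on the time needed to reach a marked point. The function
$\phi_{f(p)}\circ f$ vanishes to order $d_p$ at $p$. We let $\phi_p$ be a
holomorphic $d_p$-th root of it, and put $a_p=1$. Then \eqref{eq:coords}
holds at all unmarked points. At a marked point $q$ we have $d_q=1$ and
$\phi_{f(q)}=\phi_q\circ f^{\ell-1}$, so it holds there too.
\end{proof}

The quotient $|\phi_p(z)|/\phi_p^\#(z)$ is asymptotic to $\sigma(z,p)$ as
$z\to p$. Choose $\delta\in(0,1)$ so small that the closed disks
$U_p=\overline{B(p,\delta)}$, $p\in P$, are disjoint, that $\phi_p$ is
conformal on a neighborhood of $U_p$, and that
\begin{equation}\label{eq:compare}
\tfrac12\,\sigma(z,p)\le\frac{|\phi_p(z)|}{\phi_p^\#(z)}\le2\,\sigma(z,p)
\qquad\text{for }z\in U_p.
\end{equation}
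The lifts $\Phi_p=E_{\phi_p}$ are three-dimensional coordinates with values
in $\C\times\R$. By compactness there is a constant $L\ge1$ with
\begin{equation}\label{eq:L}
H_{\Phi_p}\le L\quad\text{on }U_p\times[-1,1],\text{ for all }p\in P.
\end{equation}

\subsection{The homogeneous winding map}
Let $d\in\N$, $a\in\C\setminus\{0\}$, and $g(\zeta)=a\zeta^d$. Writing
$\zeta=re^{i\theta}$, we have
$E_g(\zeta,\tau)=r^{d-1}\,(a\,re^{id\theta},\,d|a|\tau)$. We change only
the scalar factor, and define $G\colon\C\times\R\to\C\times\R$ by
\begin{equation}\label{eq:G}
G(\zeta,\tau)=\max\{r,|\tau|\}^{d-1}\,
\bigl(a\,re^{id\theta},\,d|a|\tau\bigr).
\end{equation}
For $d=1$ this is the similarity $(\zeta,\tau)\mapsto(a\zeta,|a|\tau)$.
Let $\Gamma$ be the double cone $\{(\zeta,\tau):|\zeta|\le|\tau|\}$.

\begin{lemma}\label{lem:model}
The map $G$ is locally Lipschitz, equals $E_g$ where $r\ge|\tau|$, and
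satisfies $G(\Gamma)\subset\Gamma$. Where $r\ne0$ and $r\ne|\tau|$, it is
smooth, has positive Jacobian, and satisfies $H_G\le4d^2$.
\end{lemma}

\begin{proof}
The first sentence is read off from \eqref{eq:G}. If $r>|\tau|$, then
$|\tau|\,|\nabla\log g^\#|=(d-1)|\tau|/r\le d-1$, so $H_G\le d^2$ by
\eqref{eq:shear}. If $0<r<|\tau|$, then in the orthonormal frames of
cylindrical coordinates
\[
DG=|a|\,|\tau|^{d-1}
\begin{pmatrix}1&0&(d-1)r/\tau\\0&d&0\\0&0&d^2\end{pmatrix}.
\]
This matrix has positive determinant and norm at most $2d^2$, and its
inverse has norm at most $2$.
\end{proof}

\subsection{Defining the map $F$}
Let $G_p$ be the map \eqref{eq:G} with $a=a_p$ and $d=d_p$. For
$0<\eps<\delta/3$ put
\[
\Omega=\CDach\times(-\eps,\eps),\qquad
N_p=B(p,3\eps)\times(-\eps,\eps).
\]
The sets $N_p$ shrink to $(p,0)$ as $\eps\to0$. So by continuity we can fix
$\eps$ such that, for every $p\in P$, the map $f$ sends $B(p,3\eps)$ into
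$U_{f(p)}$, the identity \eqref{eq:coords} holds on $B(p,3\eps)$, and
\[
G_p(\Phi_p(N_p))\subset\Phi_{f(p)}\bigl(U_{f(p)}\times[-1,1]\bigr).
\]
Define the \emph{cones}
\[
C_p=\{x\in U_p\times(-\eps,\eps):\Phi_p(x)\in\Gamma\},\qquad
C=\bigcup_{p\in P}C_p.
\]
They are closed in $\Omega$. By \eqref{eq:compare}, each $(z,t)\in C_p$
satisfies $\sigma(z,p)\le2|t|$, so $C_p\subset N_p$.

\begin{definition}\label{def:F}
The map $F\colon\Omega\to\CDach\times\R$ is given by
\[
F=\begin{cases}
E_f&\text{on }\Omega\setminus C,\\[2pt]
\Phi_{f(p)}^{-1}\circ G_p\circ\Phi_p&\text{on }N_p,\text{ for }p\in P.
\end{cases}
\]
\end{definition}

These open sets cover $\Omega$, and the $N_p$ are disjoint. The two
formulas agree on $N_p\setminus C_p$, because there
$G_p\circ\Phi_p=\Phi_{f(p)}\circ E_f$ by Lemma~\ref{lem:model} and
\eqref{eq:coords}. Hence $F$ is well defined and locally Lipschitz. The
formulas also show that $F(z,0)=(f(z),0)$, that $F$ preserves the sign of
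the height, and that $F$ commutes with $(z,t)\mapsto(z,-t)$.

\begin{lemma}\label{lem:F}
The map $F$ has the following properties.
\begin{enumerate}
\item\label{F:inv} If $x\in C_p$ and $F(x)\in\Omega$, then
$F(x)\in C_{f(p)}$.
\item\label{F:out} If $(z,t)\in\Omega\setminus C$, then
$|t|<2\dist(z,P)$.
\item\label{F:step} There are a relatively closed null set
$Z\subset\Omega$ and a constant $K_0\ge 1$ such that, on
$\Omega\setminus Z$, the map $F$ is smooth with positive Jacobian and
$H_F\le K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{F:inv} This follows from $G_p(\Gamma)\subset\Gamma$.

\ref{F:out} Let $p\in P$. If $z\in U_p$, then
$\phi_p^\#(z)|t|<|\phi_p(z)|$, and \eqref{eq:compare} gives
$|t|<2\sigma(z,p)$. Otherwise $|t|<\delta<\sigma(z,p)$.

\ref{F:step} Let $Z$ consist of the points of the cones $C_p$ that $\Phi_p$
maps to the axis or the boundary of $\Gamma$. On $N_p\setminus Z$ we have
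$H_F\le4d_p^2L^2$ by Lemma~\ref{lem:model} and \eqref{eq:L}. Outside the
sets $N_p$ we have $F=E_f$, and $z$ lies in a compact set on which
$f^\#>0$. There \eqref{eq:shear} gives a bound.
\end{proof}

\section{Quasi-regularity of the extension}\label{sec:qr}

By Lemma~\ref{lem:F}~\ref{F:inv}, an orbit that enters $C$ stays in $C$
until it leaves $\Omega$. After at most $\#P$ further steps it lies over a
cycle, where $F$ is a similarity in our coordinates. So the only estimate
left concerns the time before the orbit enters $C$.

\subsection{Orbits outside the cones}

\begin{lemma}\label{lem:outside}
Let $k\ge1$, and suppose that $x=(z,t)$, $F(x),\dots,F^k(x)$ all lie in
$\Omega\setminus C$.
\begin{enumerate}
\item\label{out:dist} We have $H_{F^k}(x)\le K_1:=(9+4/\diam P)^2$.
\item\label{out:omit} If $t\neq0$, then $f^k(V)\cap P=\emptyset$ for a
neighborhood $V$ of $z$ that depends on $x$, but not on $k$.
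\end{enumerate}
\end{lemma}

\begin{proof}
Near $x$ we have $F^k=E_{f^k}$. Write $F^k(x)=(w,s)$ and
$\rho=\dist(w,P)$. Then $|s|<2\rho$ by Lemma~\ref{lem:F}~\ref{F:out}, and
$\rho<\pi$ since $\#P\ge2$. The disk $B(w,\rho)$ contains no critical value
of $f^k$, so it carries an injective branch $g$ of $f^{-k}$ with $g(w)=z$.
The map $E_g$ is the local inverse of $F^k$. In particular,
$t=g^\#(w)\,s$. Since $f^k(P)\subset P$, the branch $g$ omits $P$.

Choose $p\in P$, depending only on $z$, with
$\sigma(z,p)\ge\frac12\diam P$. Rotate the domain and the target of $g$
separately so that $w=0$ and $p=\infty$. Then $g$ is an injective
holomorphic function on the Euclidean disk $\{|u|<\rho/2\}$, and
\[
|g(0)|=|z|\le\cot\bigl(\tfrac14\diam P\bigr)\le4/\diam P.
\]

\ref{out:dist} We differentiate
\[
\log g^\#(u)=\log|g'(u)|+\log(1+|u|^2)-\log(1+|g(u)|^2)
\]
at $u=0$, where the spherical gradient has half the length of the
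Euclidean one. With Theorem~\ref{thm:koebe} this gives
\[
|s|\,|\nabla\log g^\#(0)|
\le\frac{|s|}2\Bigl|\frac{g''(0)}{g'(0)}\Bigr|+|z|\,g^\#(0)\,|s|
\le\frac{4|s|}{\rho}+|z|\,|t|
\le8+\frac4{\diam P}.
\]
Since $H_{F^k}(x)=H_{E_g}(w,s)$, the claim follows from \eqref{eq:shear}.

\ref{out:omit} We have
$\rho|g'(0)|/8\ge|s|\,g^\#(0)/16=|t|/16$. So by Theorem~\ref{thm:koebe} the
image of $g$ contains the Euclidean disk $V$ of radius $|t|/16$ about $z$.
The rotation of the target can be chosen to depend only on $z$, so $V$ does
not depend on $k$. Finally, $f^k(V)\subset B(w,\rho)$, which is disjoint
from $P$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw after Definition~\ref{def:F} that $F$ extends $f$ and satisfies
\ref{main:sym}.

\ref{main:qr} As $F$ is locally Lipschitz and preserves $\CDach$, the set
$\Omega_n$ is open and contains $\CDach$, and $F^n$ is locally Lipschitz on
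it. The map $F$ is a local diffeomorphism off the null set $Z$, so
preimages of null sets are null. Hence for almost every $x\in\Omega_n$ the
points $x_j=F^j(x)$, $0\le j<n$, avoid $Z$. Fix such an $x$. Then $F^n$ is
smooth near $x$ with positive Jacobian.

Let $k<n$ be the largest index with $x_k\notin C$, and let $k=0$ if there
is none. Put $m=\min\{n,\,k+\#P+1\}$. We estimate the three factors of
\[
F^n=F^{n-m}\circ F^{m-k}\circ F^k.
\]
\begin{itemize}
\item If $k\ge1$, then $x_0,\dots,x_k\notin C$ by
Lemma~\ref{lem:F}~\ref{F:inv}. So $H_{F^k}(x)\le K_1$ by
Lemma~\ref{lem:outside}~\ref{out:dist}. For $k=0$ this bound is trivial.
\item Lemma~\ref{lem:F}~\ref{F:step} gives
$H_{F^{m-k}}(x_k)\le K_0^{\#P+1}$.
\item If $m<n$, then $x_{k+1}\in C_p$ for some $p\in P$. Hence
$x_m\in C_q$, where $q=f^{\#P}(p)$ is periodic. The points
$x_m,\dots,x_{n-1}$ lie in the cones over the cycle of $q$, and all local
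degrees along this cycle are $1$. So near $x_m$ the intermediate
coordinate changes cancel, and
\begin{equation}\label{eq:tail}
F^{n-m}=\Phi_{q'}^{-1}\circ A\circ\Phi_q,
\end{equation}
where $q'=f^{n-m}(q)$ and $A$ is a similarity. By \eqref{eq:L},
$H_{F^{n-m}}(x_m)\le L^2$. For $m=n$ this bound is trivial.
\end{itemize}
Thus $H_{F^n}\le K_1K_0^{\#P+1}L^2$ almost everywhere in $\Omega_n$. So
$F^n$ is $K$-quasi-regular with $K=(K_1K_0^{\#P+1}L^2)^2$, which does not
depend on $n$.

\ref{main:escape} Suppose that $x=(z,t)$ has $t\ne0$ and that its whole
orbit lies in $\Omega$. If the orbit avoids $C$, then
Lemma~\ref{lem:outside}~\ref{out:omit} contradicts \eqref{eq:exact}.
Otherwise it reaches a cone $C_q$ with $q$ periodic, at a point of non-zero
height. It then returns to $C_q$ once in every period. As in
\eqref{eq:tail}, each return acts in the coordinate $\Phi_q$ by
$(\zeta,\tau)\mapsto(\lambda\zeta,|\lambda|\tau)$, where $\lambda$ is the
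multiplier of the cycle. This is impossible, because $|\lambda|>1$ and
$\Phi_q(C_q)$ is bounded.
\end{proof}

\begin{remark}
The theorem remains true for every smaller open neighborhood of $\CDach$
that is symmetric under the reflection. If desired, this neighborhood can
be taken to be a domain strictly contained in its image, as is the setting
in \cite{MM25}.

To see this, restrict $F$ to $\Omega'=\{|t|<\eps/2\}$, and let $W_n$ be the
component of $\Omega'_n$ containing $\CDach$. By \ref{main:escape}, the
compact sets $\overline{\Omega'_n}$ decrease to $\CDach$. So for large $n$
they miss the compact set $F(\partial\Omega')$, and then
$F\colon\Omega'_{n+1}\to\Omega'_n$ is proper. It is also open, since
non-constant quasi-regular maps are open \cite[Theorem~I.4.1]{Ric93}. Hence
$F(W_{n+1})=W_n\supset W_{n+1}$. The inclusion is strict for infinitely
many $n$, because $\bigcap_nW_n=\CDach$ is not open. For a large such $n$,
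the symmetric domain $W_{n+1}$ is as required.
\end{remark}

\end{document}
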